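\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On partial regularity of the surface growth model\\ in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove partial regularity for the surface growth model in every space dimension $d\ge2$, with no restriction on the size of the data. Suitable weak solutions exist globally and are smooth away from a closed set of zero $(d+2)$-dimensional biparabolic Hausdorff measure. In the physical case $d=2$ they are therefore smooth at almost every time.
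\end{abstract}

\section{Introduction}
We study the surface growth model (SGM)
\begin{equation}\label{SGM}
v_t+\Delta^2v=-\Delta|\nabla v|^2
\end{equation}
in $d\ge2$ space dimensions. The unknown $v$ is the height of a film deposited on a substrate \cite{RLH}, so the case of physical interest is $d=2$.

For $d=1$ the $L_2$ norm is dissipated, and the theory runs parallel to that of the Navier--Stokes equations, see \cite{SW,BR09,O}. In particular, O\.za\'nski and Robinson \cite{OR} proved an analogue of the Caffarelli--Kohn--Nirenberg theorem \cite{CKN}, and Burczak, O\.za\'nski and Seregin \cite{BOS} showed that solutions are smooth off the singular set. Other powers and forcing terms are treated, again for $d=1$, in \cite{WHWZ,CLW}.

Much less is known for $d\ge2$. Winkler \cite{W} used the functional $\int e^v$ to construct global weak solutions on convex domains with $d\le3$. Bl\"omker and Romito \cite{BR12} obtained smooth solutions for small data or short times, and Lee \cite{Lee} studied the stability of a paraboloidal steady state. Results on $n$-dimensional variants of the model are announced in \cite{CLW}; we have not seen them. To our knowledge it has been open whether large weak solutions of \eqref{SGM} with $d\geq 2$ have any partial regularity. We show here that they do.

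We write $z=(x,t)$ and
\[
Q_r(z):=B_r(x)\times(t-r^4,t),\qquad Q_r:=Q_r(0),\qquad (f)_r:=\fint_{Q_r}f .
\]
The symbol $\sup_t$ stands for the essential supremum, and constants $C$ depend only on $d$ unless we indicate otherwise. To a function $v$ we always associate
\[
w:=e^v,\qquad q:=e^{v/2},\qquad H:=2\Delta q+2\frac{|\nabla q|^2}{q},\qquad \cE:=|\nabla^2q|^2+\frac{|\nabla q|^4}{q^2}.
\]
Note that $\Delta w=qH$, and that $H=q(\Delta v+|\nabla v|^2)$ if $v$ is smooth.

\begin{definition}\label{def:sws}
Let $\Omega\subset\RR^d$ be open and bounded, and let $I=(t_0,T)$. We call $v$ a \emph{suitable weak solution on $\Omega\times I$} if
\begin{itemize}
\item[(a)] $v\in L_2(I;W^1_2(\Omega))$, $q\in L_2(I;W^2_2(\Omega))$ and $\cE\in L_1(\Omega\times I)$,
\item[(b)] \eqref{SGM} holds in the sense of distributions,
\item[(c)] (local entropy inequality) for every nonnegative $\phi\in C_0^\infty(\Omega\times I)$
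\begin{equation}\label{LEI}
\iint H\left(H\phi+4\nabla q\cdot\nabla\phi+q\Delta\phi\right)\le\iint w\,\phi_t .
\end{equation}
\end{itemize}
\end{definition}

The integrand on the left of \eqref{LEI} equals $(H/q)\Delta(w\phi)$. Multiplying \eqref{SGM} by $w\phi$ thus shows that smooth solutions satisfy \eqref{LEI} with equality. The definition also covers solutions with large data on the torus $\TT^d=\RR^d/\mathbb Z^d$.

\begin{theorem}\label{thm:Cauchy}
Let $v_0\in L_2(\TT^d)$ and $e^{v_0}\in L_1(\TT^d)$. There is a periodic function $v$ which is a suitable weak solution on $\Omega\times(0,T)$ for all $\Omega$ and $T$, tends to $v_0$ in the sense of distributions as $t\to0$, and satisfies
\begin{equation}\label{global}
\sup_t\int_{\TT^d}e^{v(t)}\le\int_{\TT^d}e^{v_0},\qquad \int_0^\infty\!\!\int_{\TT^d}|\nabla v|^2<\infty .
\end{equation}
If $v_0$ is smooth, every such $v$ equals the classical solution for as long as the latter exists.
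\end{theorem}
We prove Theorem \ref{thm:Cauchy} in Appendix \ref{app:weak}.

\subsection{Supercriticality}
The SGM is invariant under $v\mapsto v(\lambda x,\lambda^4t)+\mathrm{const}$. The rescaling multiplies $\int e^v$ by $\lambda^{-d}$ and $\iint|\nabla v|^2$ by $\lambda^{-d-2}$, so both bounds in \eqref{global} are supercritical.

A second difficulty is absent when $d=1$. The integral $\int v\,\Delta|\nabla v|^2$ no longer vanishes, and there is no $L_2$ energy. The only available control of second derivatives comes from $\cE$, which is comparable to $e^v(|\nabla^2v|^2+|\nabla v|^4)$. It degenerates in the \emph{wells}, by which we mean the regions where $v$ is very negative. There the nonlinearity $|\nabla v|^2$ is barely integrable and might concentrate.

\subsection{Result}
Let $F(s):=e^s-1-s\geq0$. We measure flatness by the scale-invariant quantity
\[
Y(r,v):=\left(\fint_{Q_r}\left(F(v)+r^2|\nabla v|^2\right)\right)^{1/2}.
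\]
A point of $\Omega\times(t_0,T]$ is \emph{regular} if $v$ is smooth in a relative neighbourhood of it. The remaining points form the relatively closed \emph{singular set} $S$. We denote by $\cP^s$ the Hausdorff measure for the metric $|x-y|+|t-t'|^{1/4}$, in which space-time has dimension $d+4$.

\begin{theorem}\label{thm:main}
Let $d\ge2$.

\noindent(i) ($\ve$-regularity) For every $\gamma\in(0,1)$ there is $\ve>0$ with the following property. Let $v$ be a suitable weak solution on $Q_1$, and let $Y(1,v-\ell)\le\ve$ for an affine function $\ell(x)$ with $|\nabla\ell|\le1$. Then $v$ is smooth in $B_{1/2}\times(-1/16,0]$, and on this set
\begin{equation}\label{holder}
|\nabla v(x,t)-\nabla v(y,s)|\le C_\gamma\,Y(1,v-\ell)\left(|x-y|+|t-s|^{1/4}\right)^\gamma .
\end{equation}
(ii) (partial regularity) Let $v$ be any suitable weak solution on $\Omega\times(t_0,T)$. Then
\[
\cP^{d+2}(S)=0,
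\]
and for every $t\in(t_0,T]$ the slice $\{x:(x,t)\in S\}$ has Lebesgue measure zero. Moreover, there is a set $S_0$ of biparabolic Hausdorff dimension at most $d$ such that
\begin{equation}\label{well}
\lim_{r\to0}\fint_{Q_r(z)}e^v=0\qquad\text{for every }z\in S\setminus S_0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The solution from Theorem \ref{thm:Cauchy} is smooth for all sufficiently large times. If $d=2$, it is smooth on $\TT^2\times J$, where $J\subset(0,\infty)$ is open and $(0,\infty)\setminus J$ has Lebesgue measure zero.
\end{corollary}

Some comments are in order.
\begin{itemize}
\item Part (ii) also concerns classical periodic solutions. By Theorem \ref{thm:Cauchy}, at a first blow-up time such a solution stays smooth outside a closed null set of $\TT^d$.
\item The formal analogue of the one-dimensional theorem is $\cP^d(S)=0$, which we do not prove. By \eqref{well}, the dimension of $S$ can exceed $d$ only through infinitely deep wells. In particular it is at most $d$ if $v$ is locally bounded below. Whether $S$ can be nonempty remains open.
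\item Assertion \eqref{well} fails for general weak solutions. For $d\ge3$ the function $-\log|(x_1,x_2,x_3)|$ satisfies (b), has a locally square integrable gradient, and tends to $+\infty$ on a set of dimension $d+1$.
\item The scheme of the proof of (i) is that of \cite{BOS}, which builds on \cite{Lin,LS}. One subtracts a tilted plane, keeps the resulting third-order drift in the blow-up limit, and iterates a Campanato estimate for the gradient. The use of time-dependent means is also taken from \cite{BOS}. The compactness needed in this scheme comes there from the $L_2$ energy. Our main new ingredient is Proposition \ref{prop:well}, which supplies it by ruling out concentration of $|\nabla v|^2$ in the wells.
\end{itemize}

Sections \ref{sec:tools}--\ref{sec:well} contain the estimates. Parts (i) and (ii) are proved in Sections \ref{sec:eps} and \ref{sec:partial}.

\section{Auxiliary tools}\label{sec:tools}
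\subsection{The tilted equation}
\begin{lemma}\label{lem:tilt}
Let $v$ be a suitable weak solution, let $\bar v$ be a solution of \eqref{SGM} that is smooth on the closed cylinder, and put $\beta:=\nabla\bar v$. Let $w,q,H$ be formed from $u:=v-\bar v$, and let $H_\beta:=H+4\beta\cdot\nabla q$. Then $u$ satisfies (a), and for some Radon measure $\nu\ge0$
\begin{align}
&u_t+\Delta\left(\Delta u+2\beta\cdot\nabla u+|\nabla u|^2\right)=0,\label{tilt}\\
&w_t+\Delta(qH_\beta)-4\dv(H_\beta\nabla q)+H_\beta H+\nu=0\label{went}
\end{align}
in the sense of distributions.
\end{lemma}
\begin{proof}
Only \eqref{went} needs an argument. Put $\bar V:=\Delta\bar v+|\nabla\bar v|^2$. Then $\bar v_t=-\Delta\bar V$, and $e^{-v}\Delta e^v=H_\beta/q+\bar V$ almost everywhere. Inequality \eqref{LEI} for $v$, with the test function $e^{-\bar v}\phi$, becomes
\[
\iint\left(H_\beta/q+\bar V\right)\Delta(w\phi)\le\iint w\phi_t+\iint w\phi\,\Delta\bar V .
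\]
The terms with $\bar V$ cancel. Hence the sum of the first four terms of \eqref{went} is a nonpositive distribution.
\end{proof}

Affine functions of $x$ solve \eqref{SGM}. Given a constant vector $\beta$ with $|\beta|\le1$, we call $v$ a \emph{$\beta$-solution} if $v+\beta\cdot x$ is a suitable weak solution. It then satisfies \eqref{tilt} and \eqref{went}, and we define its \emph{dissipation measure} by
\[
\mu:=\cE\,dz+\nu .
\]
Adding a constant $k$ to $v$ multiplies $\mu$ by $e^k$. The function $v(rx,r^4t)$ is an $r\beta$-solution, and its dissipation measure gives $Q_1$ the mass $r^{-d}\mu(Q_r)$.

\subsection{The linear equation}
As in \cite{BOS}, the blow-up limits will solve
\begin{equation}\label{linear}
u_t+\Delta^2u+2\beta\cdot\nabla\Delta u=0 .
\end{equation}
\begin{lemma}\label{lem:linear}
Let $|\beta|\le1$ and let $u\in L_2(Q_1)$ be a distributional solution of \eqref{linear}. Then $u$ is smooth in $\overline{Q_{1/2}}$, and $\|u\|_{C^k(Q_{1/2})}\le C_k\|u\|_{L_2(Q_1)}$ for every $k$.
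\end{lemma}
This is standard; see Appendix \ref{app:linear}.

\subsection{Coercivity of the dissipation}
Inequalities like \eqref{coerc} below are familiar from the thin film and quantum drift-diffusion equations \cite{DGG,JM}. We need a local version whose error term involves only $\nabla q$.

\begin{lemma}\label{lem:coerc}
Let $q\in W^2_2(B_1)$ be positive almost everywhere, with $\cE\in L_1(B_1)$. Let $\zeta\in C_0^\infty(B_1)$, $0\le\zeta\le1$, $k\in\RR$ and $\delta>0$. Then
\begin{align}
\int\zeta^4\cE&\le C\int\zeta^4H^2+C\int\zeta^2|\nabla\zeta|^2|\nabla q|^2,\label{coerc}\\
\int\zeta^2|\nabla q|^2&\le\delta\int\zeta^4\cE+C\left(\delta^{-1}+\|\nabla\zeta\|_\infty^2\right)\int_{B_1}(q-k)^2 .\label{interp}
\end{align}
The same holds on $\TT^d$ with $\zeta\equiv1$.
\end{lemma}
\begin{proof}
Let $P:=\nabla q\otimes\nabla q/q$, so that $|P|=\tr P$ and $H=2\Delta q+2\tr P$. For smooth positive $q$,
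\[
\dv(\tr P\,\nabla q)=\tr P\,\Delta q+2\nabla^2q:P-|P|^2,\qquad
\dv(\nabla^2q\nabla q-\Delta q\nabla q)=|\nabla^2q|^2-(\Delta q)^2 .
\]
Subtracting the first identity from the second gives
\[
|\nabla^2q-P|^2=\tfrac12H\Delta q+\dv Z,\qquad |Z|\le C|\nabla q|\cE^{1/2}.
\]
Since $\tr P=\frac14H-\frac12\tr(\nabla^2q-P)$, we also have $\cE\le C(H^2+|\nabla^2q-P|^2)$. Multiply by $\zeta^4$, integrate and use Young's inequality to get \eqref{coerc}.

For general $q$ we mollify. By the Cauchy--Schwarz inequality, the matrix $P$ of the mollified function is bounded by the mollification of $|P|$. It converges almost everywhere, hence in $L_2$, and \eqref{coerc} passes to the limit. Finally, \eqref{interp} follows from $\int\zeta^2|\nabla q|^2=-\int(q-k)\dv(\zeta^2\nabla q)$.
\end{proof}

\subsection{Poincar\'e inequalities}
\begin{lemma}\label{lem:poinc}
Let $v$ be a $\beta$-solution on $Q_1$. Then
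\begin{equation}\label{poincv}
\|v-(v)_1\|_{L_2(Q_1)}\le C\left(\|\nabla v\|_{L_2(Q_1)}+\|\nabla v\|^2_{L_2(Q_1)}\right).
\end{equation}
If $\beta=0$ and $M:=\mu(Q_1)$, then
\begin{equation}\label{poincw}
\int_{Q_1}|\nabla q|^2\le C(w)_1^{1/2}M^{1/2},\qquad \int_{Q_1}|w-(w)_1|\le C\left((w)_1^{3/4}M^{1/4}+M\right).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\varphi\in C_0^\infty(B_1)$ with $\int\varphi=1$, and let $\langle f\rangle(t):=\int f(t)\varphi$. The spatial Poincar\'e inequality controls $v-\langle v\rangle$. By \eqref{tilt}, the total variation of $\langle v\rangle$ on $(-1,0)$ is at most $C\int_{Q_1}(|\nabla v|+|\nabla v|^2)$. This gives \eqref{poincv}.

The first bound in \eqref{poincw} follows from $|\nabla q|^2\le q\cE^{1/2}$. It implies
\[
\int_{Q_1}|w-\langle w\rangle|\le C\int_{Q_1}q|\nabla q|\le C(w)_1^{3/4}M^{1/4}.
\]
By \eqref{went}, the total variation of $\langle w\rangle$ is at most
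\[
C\int_{Q_1}|H|(q+|\nabla q|)+CM\le C\left((w)_1^{1/2}M^{1/2}+(w)_1^{1/4}M^{3/4}+M\right).
\]
Young's inequality finishes the proof.
\end{proof}

\section{Caccioppoli inequalities}
\begin{proposition}\label{prop:cacc}
Let $v$ be a $\beta$-solution on $Q_1$. With the suprema taken over $t\in(-(3/4)^4,0)$,
\begin{align}
\sup_t\int_{B_{3/4}}w+\int_{Q_{3/4}}|\nabla q|^2+\mu(Q_{3/4})&\le C\int_{Q_1}w,\label{cacc1}\\
\sup_t\int_{B_{3/4}}F(v)+\int_{Q_{3/4}}|\nabla q|^2+\mu(Q_{3/4})&\le C\,Y(1,v)^2 .\label{cacc2}
\end{align}
\end{proposition}
\begin{proof}
Take $f=w$ and $k=0$ for \eqref{cacc1}, and $f=F(v)$ and $k=1$ for \eqref{cacc2}. In both cases $f\ge(q-k)^2$, because $\log q\le q-1$. We have $qH_\beta=\Delta w+2\beta\cdot\nabla w$. Subtracting $k$ times \eqref{tilt} from \eqref{went} therefore yields
\[
f_t+\Delta(\Delta f+2\beta\cdot\nabla f)-4\dv(H_\beta\nabla q)+H_\beta H+\nu=k\Delta|\nabla v|^2 .
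\]
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $Q_{3/4}$ and zero near the parabolic boundary of $Q_1$. Test with $\zeta^4$ times an approximation of $\one_{\{t<s\}}$. For almost every $s$ we obtain
\[
\int f\zeta^4(s)+\iint_{t<s}\zeta^4H^2+\int_{t<s}\zeta^4\,d\nu\le C\int_{Q_1}\left(f+k|\nabla v|^2\right)+C\iint_{t<s}\zeta^3\left(|H|+|\nabla q|\right)|\nabla q| .
\]
The last term is at most $\frac12\iint_{t<s}\zeta^4H^2+C\iint_{t<s}\zeta^2|\nabla q|^2$. Now apply \eqref{coerc}, and then \eqref{interp} with a small $\delta$, at each time.
\end{proof}

In particular $\mu$ is locally finite up to the final time. Recall the Gagliardo--Nirenberg embedding on a cylinder,
\begin{equation}\label{GN}
L_\infty(L_2)\cap L_2(W^2_2)\subset L_{2+8/d}.
\end{equation}
Applied to $q$, it turns \eqref{cacc1} into the reverse H\"older inequality
\begin{equation}\label{RH}
\|w\|_{L_{1+4/d}(Q_{3/4})}\le C\int_{Q_1}w .
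\end{equation}

\section{The gradient in the wells}\label{sec:well}
On $\{w>1/4\}$ we have $|\nabla v|^2\le16|\nabla q|^2$, so Proposition \ref{prop:cacc} controls the gradient there. This section deals with the complement. Let $v$ be a $\beta$-solution on $Q_1$, and let $\sigma,\kappa,\lambda\in(0,\infty)$ satisfy
\begin{equation}\label{params}
\begin{gathered}
\|v\|_{L_2(Q_1)}+\|\nabla v\|_{L_2(Q_1)}+\|\nabla v\|_{L_2(Q_1)}^2\le\sigma,\\
\mu(Q_1)+\int_{Q_1}\left(|\nabla q|^2+(q-1)^2\right)\le\kappa,\qquad \sup_t\|v_+(t)\|_{L_d(B_1)}\le\lambda .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:well}
There are $p\in(2,3)$ and $C_*\geq1$, depending only on $d$, such that for every $A\ge C_*(\sigma+\lambda)$
\begin{equation}\label{wellest}
\int_{Q_{1/2}\cap\{w\le1/4\}}|\nabla v|^2\le C\left(A\kappa+\sigma\left(\frac\sigma A\right)^{p/2}+\sigma\min\{\kappa,\sigma^p\}^{1/2}\right).
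\end{equation}
\end{proposition}

No smallness is assumed, and we will use \eqref{wellest} both for small and for large $\sigma$. The idea is that $-|\nabla v|^2$ is, up to linear terms, the time derivative of a potential of $v$. We multiply by a cut-off $\chi(w)$ of the wells and move the time derivative onto the cut-off. Its derivatives live on $\{1/4\le w\le1/2\}$, where the entropy is not degenerate. This is in the spirit of the proofs that certain measures do not charge sets of zero parabolic capacity, cf.\ \cite{DPP}.

\subsection{The potential}
\begin{lemma}\label{lem:pot}
There are $p=p(d)\in(2,3)$ and a function $\psi$ on $B_{3/4}\times(-1,0)$ such that
\begin{equation}\label{psieq}
\psi_t=-\Delta v-2\beta\cdot\nabla v-|\nabla v|^2
\end{equation}
in the sense of distributions, and
\begin{equation}\label{psiest}
\psi\ge-C_*(\sigma+\lambda),\qquad\left\||v|+|\psi|+|\nabla\psi|+|\nabla^2\psi|\right\|_{L_p(B_{3/4}\times(-1,0))}\le C\sigma .
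\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be the distribution $\Delta v+2\beta\cdot\nabla v+|\nabla v|^2$, so that $v_t=-\Delta V$. Fix $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{7/8}$, and put $s:=d+3$. The norms of $\eta v$ in $L_2(W^1_2)$ and of $\eta v_t$ in $L_1(W^{-s}_2)$ are at most $C\sigma$. Hence so is the norm of $\eta v$ in $L_\infty(W_2^{-s})$. By interpolation, so is its norm in $L_p(W_2^r)$, where $r=\frac2p-(1-\frac2p)s$. We fix $p\in(2,3)$ so close to $2$ that $r\ge d(\frac12-\frac1p)$. Then $\|\eta v\|_{L_p(Q_1)}\le C\sigma$.

Let $K$ be a fundamental solution of $\Delta$ with $K\le0$ on $B_2$, and let $\psi_1:=K*(\eta v)$, the convolution being in $x$. The Calder\'on--Zygmund estimate bounds $\psi_1$ by $C\sigma$ in $L_p(W^2_p(B_1))$. Since $K\in L_{d/(d-1)}(B_2)$, we also have $\psi_1\ge K*(\eta v_+)\ge-C\lambda$ on $B_1$. Moreover,
\[
\p_t\psi_1=-\eta V+h,\qquad h:=K*\left(2\nabla\eta\cdot\nabla V+V\Delta\eta\right).
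\]
The distribution in the last bracket vanishes on $B_{7/8}$ and has norm at most $C\sigma$ in $L_1(W_2^{-s})$. Therefore $\|h\|_{L_1(C^2(B_{3/4}))}\le C\sigma$, and $\psi:=\psi_1-\int_{-1}^th$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:well}}
\emph{Step 1. Preparations.} We have $A\ge\sigma$ and $\Psi:=\psi+2A\ge A$. We claim that
\begin{equation}\label{R}
R:=|\nabla\psi|+|\nabla^2\psi|+\frac{|\nabla\psi|^2}{\Psi}\qquad\text{satisfies}\qquad\|R\|_{L_p(Q_{5/8})}\le C\sigma .
\end{equation}
This is a local form of an inequality of Maz'ya for positive functions \cite{M}. Let $\zeta\in C_0^\infty(B_{3/4})$ be a cut-off equal to $1$ on $B_{5/8}$. If $\Psi$ is smooth in $x$, then at each time
\[
(p-1)\int\zeta^p\frac{|\nabla\Psi|^{2p}}{\Psi^p}=\int\Psi^{1-p}\dv\left(\zeta^p|\nabla\Psi|^{2p-2}\nabla\Psi\right)\le C\int\left(\zeta\frac{|\nabla\Psi|^2}{\Psi}\right)^{p-1}\left(|\nabla^2\Psi|+|\nabla\Psi|\right).
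\]
H\"older's inequality and \eqref{psiest} give \eqref{R}. In general we mollify and use Fatou's lemma.

By \eqref{params} and \eqref{psiest}, the sets $D:=Q_{3/4}\cap\{w\le1/2\}$ and $\Sigma:=Q_{3/4}\cap\{\psi>A\}$ satisfy
\begin{equation}\label{sets}
|D|\le C\min\{\kappa,\sigma^p\},\qquad|\Sigma|\le C(\sigma/A)^p .
\end{equation}
We choose three smooth functions.
\begin{itemize}
\item $\chi$ is nonincreasing, with $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1/2,\infty)$.
\item $G(s)=s$ for $s\le3A$, $G$ is constant for $s\ge4A$, $0\le G'\le1$ and $|G''|\le C/A$.
\item $\phi\in C_0^\infty(Q_{5/8})$, $0\le\phi\le1$, and $\phi=1$ on $Q_{1/2}\cap\{t<-\tau\}$. We require $\phi_t\le C$ and $|\nabla\phi|+|\nabla^2\phi|\le C$, uniformly in the small parameter $\tau>0$.
\end{itemize}
A superscript $\delta$ will denote space-time mollification with a nonnegative kernel, at a scale $\delta\ll\tau$. Let $D_\delta:=\supp\phi\cap\{w^\delta\le1/2\}$. Since $w^\delta\to w$ almost everywhere, $\limsup_{\delta\to0}|D_\delta|\le|D|$. Put
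\[
f:=\left((\cE+|\nabla q|^2)^\delta\right)^{1/2},\qquad g:=\left((|\nabla q|^2)^\delta\right)^{1/2}\le f,
\]
so that $\int_{\supp\phi}f^2\le\kappa$. On $D_\delta$ we have $(q^2)^\delta\le1/2$. Recall that $\nabla w=2q\nabla q$, $\Delta w=qH$ and $|\nabla q|^2\le q\cE^{1/2}$. The Cauchy--Schwarz inequality for the mollifier thus gives
\begin{equation}\label{moll}
|\nabla w^\delta|\le2g,\quad g^2\le f,\quad|\Delta w^\delta|+|(qH_\beta)^\delta|\le Cf,\quad|(H_\beta\nabla q)^\delta|\le Cfg\qquad\text{on }D_\delta .
\end{equation}

\emph{Step 2. An identity.} Define
\[
b:=\chi(w^\delta),\qquad X:=\Psi-(1-b)G(\Psi),\qquad a:=1-(1-b)G'(\Psi).
\]
Outside $\Sigma$ we have $X=b\Psi$ and $a=b$. Hence, on $\supp\phi$,
\[
0\le X\le3A\one_{D_\delta}+3\psi\one_\Sigma,\qquad b\le a\le\one_{D_\delta\cup\Sigma}.
\]
Testing the chain rule $X_t=a\Psi_t+G(\Psi)b_t$ with $\phi$ and using \eqref{psieq}, we get
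\begin{equation}\label{identity}
\begin{split}
\iint a\phi|\nabla v|^2&=\iint X\phi_t+\iint a\nabla v\cdot(\nabla\phi-2\beta\phi)+\iint\phi\nabla v\cdot\nabla a+\iint\xi\,\p_tw^\delta\\
&=:I_1+I_2+I_3+I_4,
\end{split}
\end{equation}
where $\xi:=\chi'(w^\delta)G(\Psi)\phi$. To justify this, mollify $\Psi$ while keeping $\delta$ fixed. The time derivatives converge in $L_2(W^{-1}_2)+L_1$. The functions $a\phi$ converge in $L_2(W^1_2)$, and also boundedly almost everywhere.

\emph{Step 3. The first three terms.} Since $X\ge0$, only the upper bound on $\phi_t$ matters, and
\[
I_1\le CA|D_\delta|+C\sigma|\Sigma|^{1-1/p},\qquad I_2\le C\sigma\left(|D_\delta|^{1/2}+|\Sigma|^{1/2}\right).
\]
Next,
\[
\nabla a=G'(\Psi)\chi'(w^\delta)\nabla w^\delta-(1-b)G''(\Psi)\nabla\psi .
\]
The second summand vanishes outside $\Sigma$ and contributes at most $CA^{-1}\sigma^2|\Sigma|^{1/2-1/p}$ to $I_3$. By \eqref{moll}, $\chi'(w^\delta)\nabla w^\delta$ is bounded in $L_2(\supp\phi)$. It converges almost everywhere, hence weakly, to $\chi'(w)w\nabla v$. So the contribution of the first summand tends to
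\[
\iint\phi\,G'(\Psi)\chi'(w)w|\nabla v|^2\le0 .
\]
As $\sigma\le A$ and $p-1\ge p/2$, the bounds \eqref{sets} show that $\limsup_{\delta\to0}(I_1+I_2+I_3)$ is at most the right-hand side of \eqref{wellest}.

\emph{Step 4. The last term.} By \eqref{went},
\[
I_4=-\iint(qH_\beta)^\delta\Delta\xi-4\iint(H_\beta\nabla q)^\delta\cdot\nabla\xi-\iint(H_\beta H+\nu)^\delta\xi .
\]
The function $\xi$ and its derivatives vanish outside $D_\delta$, and $|\xi|\le CA$. Thus the third integral is at most $CA\kappa$ in absolute value. On $D_\delta$, \eqref{moll} gives
\begin{align*}
|\nabla\xi|&\le C\left(A(g+1)+G'(\Psi)|\nabla\psi|\right),\\
|\Delta\xi|&\le C\left(A(f+1)+(g+1)G'(\Psi)|\nabla\psi|+|\Delta\psi|+|G''(\Psi)||\nabla\psi|^2\right).
\end{align*}
Both $G'(\Psi)$ and $G''(\Psi)$ vanish unless $\Psi\le4A$. Therefore $|G''(\Psi)||\nabla\psi|^2\le CR$, and
\[
g\,G'(\Psi)|\nabla\psi|\le Ag^2+A^{-1}G'(\Psi)|\nabla\psi|^2\le Af+4R .
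\]
It follows that $|\Delta\xi|+g|\nabla\xi|\le C(Af+A+R)$ on $D_\delta$. Using \eqref{moll} again, and then \eqref{R},
\[
|I_4|\le CA\kappa+C\int_{D_\delta}f(A+R)\le CA\kappa+C\kappa^{1/2}\left(A|D_\delta|^{1/2}+\sigma|D_\delta|^{1/2-1/p}\right).
\]
Since $|D|\le C\kappa$, Young's inequality gives
\[
\limsup_{\delta\to0}|I_4|\le CA\kappa+C\sigma\kappa^{1-1/p}\le CA\kappa+C\sigma(\sigma/A)^{p-1}.
\]
The left-hand side of \eqref{identity} is at least $\iint b\phi|\nabla v|^2$, which tends to $\iint\chi(w)\phi|\nabla v|^2$. Letting $\delta\to0$ and then $\tau\to0$ proves \eqref{wellest}.\qed

\section{$\ve$-regularity}\label{sec:eps}
We now prove Theorem \ref{thm:main} (i). We first show that flatness improves at a smaller scale, and then iterate.

\subsection{Decay estimate}
\begin{lemma}\label{lem:decay}
There is $c=c(d)$ such that for every $\theta\in(0,1/4)$ there is $\ve_0>0$ with the following property. If $v$ is a $\beta$-solution on $Q_1$ and $Y(1,v)\le\ve_0$, then some affine function $\ell(x)$ satisfies
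\begin{equation}\label{decay}
|\nabla\ell|\le c\,Y(1,v),\qquad Y(\theta,v-\ell)\le c\,\theta^2\,Y(1,v).
\end{equation}
\end{lemma}

\subsubsection{Setup and uniform estimates}
The constant $c$ will be fixed in \eqref{limitdecay}. Assume that the lemma fails for some $\theta$. Then there are $\beta_k$-solutions $v_k$ with $0<\ve_k:=Y(1,v_k)\to0$ for which no $\ell$ satisfies \eqref{decay}. We normalise both the height and its exponential:
\[
u_k:=\frac{v_k}{\ve_k},\qquad y_k:=\frac{2(q_k-1)}{\ve_k}.
\]
Jensen's inequality gives $F((v_k)_1)\le\ve_k^2$, so $|(v_k)_1|\le C\ve_k$. From \eqref{poincv}, \eqref{cacc2} and $(q-1)^2\le F(v)$ we obtain
\begin{equation}\label{uniform}
\|u_k\|_{L_2(W^1_2)(Q_1)}+\|y_k\|_{L_\infty(L_2)(Q_{3/4})}+\|y_k\|_{L_2(W^2_2)(Q_{3/4})}+\ve_k^{-2}\mu_k(Q_{3/4})\le C .
\end{equation}

\subsubsection{The limit equation}
By \eqref{tilt},
\[
\p_tu_k+\Delta^2u_k+2\beta_k\cdot\nabla\Delta u_k=-\ve_k\Delta|\nabla u_k|^2 .
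\]
Hence $\p_tu_k$ is bounded in $L_1(W_2^{-d-3}(B_1))$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon} we may assume that $u_k\to u$ in $L_2(Q_1)$ and almost everywhere, and that $\beta_k\to\beta$. The limit solves \eqref{linear}, and $\|u\|_{L_2(Q_1)}\le C$.

Let $\ell_*(x):=u(0)+\nabla u(0)\cdot x$. Lemma \ref{lem:linear} and Taylor's formula provide $c=c(d)$ such that
\begin{equation}\label{limitdecay}
|\nabla\ell_*|\le c,\qquad\fint_{Q_\theta}\left(\tfrac12(u-\ell_*)^2+\theta^2|\nabla(u-\ell_*)|^2\right)<c^2\theta^4 .
\end{equation}

\subsubsection{Strong convergence and conclusion}
Since $y_k=2(e^{\ve_ku_k/2}-1)/\ve_k$, we have $y_k\to u$ almost everywhere. By \eqref{uniform} and \eqref{GN} the convergence holds in $L_2(Q_{3/4})$. Interpolation with the bound in $L_2(W_2^2)$ then gives
\begin{equation}\label{shallow}
q_k\nabla u_k=\nabla y_k\to\nabla u\qquad\text{in }L_2(Q_{3/4}).
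\end{equation}

Next we apply Proposition \ref{prop:well} to $v_k$, rescaled from $Q_{3/4}$ to $Q_1$. By \eqref{uniform}, \eqref{cacc2} and the inequality $s_+^d\le CF(s)$, we can take
\[
\sigma=C\ve_k,\qquad\kappa=C\ve_k^2,\qquad\lambda=C\ve_k^{2/d}.
\]
Every fixed $A>0$ is admissible for large $k$. Divide \eqref{wellest} by $\ve_k^2$ and use $p>2$ to get
\[
\limsup_{k\to\infty}\int_{Q_{3/8}\cap\{w_k\le1/4\}}|\nabla u_k|^2\le CA .
\]
As $A$ is arbitrary, this limit is zero. The functions $q_k^{-1}\one_{\{w_k>1/4\}}$ are bounded by $2$ and tend to $1$ almost everywhere. Together with \eqref{shallow}, this shows that
\[
\nabla u_k\to\nabla u\qquad\text{in }L_2(Q_{3/8}).
\]

Finally, $F(s-s')\le C\big((e^{s/2}-1)^2+s^2+s'^2\big)$ for $s\in\RR$ and $|s'|\le1$. So $\ve_k^{-2}F(v_k-\ve_k\ell_*)$ is dominated by $C(y_k^2+u_k^2+1)$, which converges in $L_1(Q_{3/4})$. It therefore tends to $\frac12(u-\ell_*)^2$ in $L_1(Q_{3/4})$. We conclude that $\ve_k^{-2}Y(\theta,v_k-\ve_k\ell_*)^2$ tends to the integral in \eqref{limitdecay}. Thus $\ell=\ve_k\ell_*$ satisfies \eqref{decay} for large $k$, a contradiction.\qed

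\subsection{Proof of Theorem \ref{thm:main} (i)}
Fix $\theta\in(0,1/4)$ with $c\theta^{1-\gamma}\le1$. For $z_0=(x_0,s_0)\in B_{1/2}\times(-1/16,0]$ let
\[
\tilde v(x,t):=(v-\ell)(x_0+x/2,\,s_0+t/16),\qquad Y_0:=Y(1,\tilde v)\le C\,Y(1,v-\ell).
\]
Choose $\ve$ so small that $Y_0\le\ve_0$ and $cY_0\le(1-\theta^\gamma)/2$. We claim that there are affine functions $\ell_0=0,\ell_1,\ell_2,\dots$ with
\begin{equation}\label{iterate}
Y(\theta^j,\tilde v-\ell_j)\le\theta^{(1+\gamma)j}Y_0,\qquad|\nabla\ell_{j+1}-\nabla\ell_j|\le c\,\theta^{\gamma j}Y_0 .
\end{equation}
Suppose that $\ell_0,\dots,\ell_j$ have been found. Then $|\nabla\ell_j|\le1/2$. Hence $(\tilde v-\ell_j)(\theta^jx,\theta^{4j}t)$ is a $\beta$-solution on $Q_1$, with $\beta=\theta^j(\frac12\nabla\ell+\nabla\ell_j)$ and $|\beta|\le1$. Applying Lemma \ref{lem:decay} to it and scaling back produces $\ell_{j+1}$.

From \eqref{iterate} we deduce that, for all such $z_0$ and all $r\le1/2$,
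\[
\inf_{e\in\RR^d}\fint_{Q_r(z_0)}|\nabla v-e|^2\le C_\gamma Y(1,v-\ell)^2r^{2\gamma}.
\]
Campanato's characterisation of H\"older continuity \cite{Camp} (see \cite[Lemma A.2]{OR} for the biparabolic form) gives \eqref{holder}.

It remains to show smoothness. We use biparabolic H\"older spaces and the Schauder estimate \cite{Sol}: for compactly supported $g\in C^{k+\gamma}(\RR^{d+1})$, the equation $\varphi_t+\Delta^2\varphi=-g$ has a solution in $C^{k+4+\gamma}_{\rm loc}$. Suppose that $|\nabla v|^2$ is locally $C^{k+\gamma}$ in $B_{1/2}\times(-1/16,0]$; we have just proved this for $k=0$. Near a given point, extend it to such a $g$. Then $v-\Delta\varphi$ solves \eqref{linear} with $\beta=0$ near that point, and is smooth by Lemma \ref{lem:linear}. Hence $v$ is locally $C^{k+2+\gamma}$ and $|\nabla v|^2$ is locally $C^{k+1+\gamma}$. Induction on $k$ completes the proof.\qed

\section{Partial regularity}\label{sec:partial}
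Let $v$ be a suitable weak solution on $\Omega\times(t_0,T)$, and let $\mu$ be its dissipation measure (with $\beta=0$). For $z\in\Omega\times(t_0,T]$ and small $r$ we set
\[
N(r):=\frac1{r^{d+2}}\int_{Q_r(z)}|\nabla v|^2,\qquad M(r):=\frac{\mu(Q_r(z))}{r^d},\qquad\bar w(r):=\fint_{Q_r(z)}w .
\]

\subsection{Two regularity criteria}
\begin{lemma}\label{lem:crit}
There are $\ve_1,\ve_2>0$, depending only on $d$, such that $z$ is regular if
\[
\text{(A)}\quad\limsup_{r\to0}N(r)<\ve_1\qquad\text{or}\qquad\text{(B)}\quad\limsup_{r\to0}\frac{M(r)}{\bar w(r)}<\ve_2 .
\]
\end{lemma}
\begin{proof}
We translate $z$ to the origin.

(A) Let $\Phi(r):=\fint_{Q_r}F(v-(v)_r)=\fint_{Q_r}e^{v-(v)_r}-1$. We claim that $N(r)\le\ve_1\le1$ implies
\begin{equation}\label{Phi}
\Phi(r/2)\le C\ve_1^{4/(d+4)}\left(1+\Phi(r)\right).
\end{equation}
We may assume that $r=1$ and $(v)_1=0$. By \eqref{poincv}, $\int_{Q_1}v^2+|(v)_{1/2}|^2\le C\ve_1$. Consequently
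\[
F(v-(v)_{1/2})\le C(v^2+\ve_1)+Cw\one_{\{v>1\}},\qquad|Q_1\cap\{v>1\}|\le C\ve_1 .
\]
H\"older's inequality and \eqref{RH} now give \eqref{Phi}.

For small $\ve_1$, iteration of \eqref{Phi} yields $\limsup_j\Phi(2^{-j}r)\le C\ve_1^{4/(d+4)}$. Hence, if $\ve_1$ is small enough, $Y(\rho,v-(v)_\rho)<\ve$ for some $\rho$, where $\ve$ comes from Theorem \ref{thm:main} (i) with $\gamma=1/2$. If $z$ lies at the final time, that theorem shows that $z$ is regular. Otherwise the strict inequality persists when the cylinder is shifted slightly forward in time, and $z$ lies in the interior of the resulting region of smoothness.

(B) We claim that for every $\eta>0$ there is $\ve_2\in(0,1)$ such that
\begin{equation}\label{Ndecay}
M(r)\le\ve_2\bar w(r)\qquad\Longrightarrow\qquad N(r/4)\le\eta\,(1+N(r)).
\end{equation}
We may assume that $r=1$ and $\bar w(1)=1$. By \eqref{poincw} and $(q-1)^2\le|w-1|$,
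\[
\mu(Q_1)+\int_{Q_1}\left(|\nabla q|^2+(q-1)^2\right)\le C\ve_2^{1/4}.
\]
For small $\ve_2$ it follows that $|v|\le1$ on at least half of $Q_1$. Then \eqref{poincv} gives $\|v\|_{L_2(Q_1)}\le C(1+N(1))$. Also, \eqref{cacc1} bounds $\sup_t\|v_+\|_{L_d(B_{3/4})}$ by $C$.

We apply Proposition \ref{prop:well}, rescaled to $Q_{3/4}$, with
\[
\sigma=C(1+N(1)),\qquad\kappa=C\ve_2^{1/4},\qquad\lambda=C,\qquad A=L\sigma,
\]
where $L$ is large. Adding the bound $|\nabla v|^2\le16|\nabla q|^2$ on $\{w>1/4\}$, we obtain
\[
N(1/4)\le C(1+N(1))\left(L\kappa+L^{-p/2}+\kappa^{1/2}\right).
\]
Choosing first $L$ and then $\ve_2$ proves \eqref{Ndecay}. Under (B), iteration of \eqref{Ndecay} gives $\limsup_{r\to0}N(r)\le4^{d+2}\eta/(1-\eta)$. This is condition (A) if $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}
We use a standard consequence of the Vitali covering lemma. Let $\mathfrak m$ be a Borel measure, and let $\limsup_{r\to0}r^{-s}\mathfrak m(Q_r(z))\ge k>0$ for all $z$ in a set $E$. Then
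\begin{equation}\label{vitali}
\cP^s(E)\le C_sk^{-1}\mathfrak m(U)\qquad\text{for every open }U\supset E .
\end{equation}

\emph{The measure of $S$.} By (A), we can apply \eqref{vitali} to $E=S$ with $s=d+2$, where $\mathfrak m=|\nabla v|^2dz$ is extended by zero. Thus $\cP^{d+2}(S)<\infty$, so $S$ is Lebesgue null. We can then make $\mathfrak m(U)$ arbitrarily small, and $\cP^{d+2}(S)=0$ follows.

\emph{The set $S_0$.} Let $S_0$ consist of those $z\in S$ at which $\limsup_{r\to0}r^{-\alpha}M(r)\ge1$ for every $\alpha>0$. By \eqref{vitali}, $S_0$ has locally finite $\cP^{d+\alpha}$ measure for every $\alpha>0$, so its dimension is at most $d$.

Let $z\in S\setminus S_0$. Then $M(r)\le r^\alpha$ for some $\alpha>0$ and all small $r$. By \eqref{poincw},
\[
|\bar w(\rho)-\bar w(r)|\le C(1+\bar w(r))\,r^{\alpha/4}\qquad\text{for }r/2\le\rho\le r .
\]
Summation over dyadic radii shows first that $\bar w(r)$ is bounded, and then that it converges as $r\to0$. If the limit were positive, $z$ would be regular by (B). This proves \eqref{well}.

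\emph{Time slices.} Fix $t_1\in(t_0,T]$. We verify (B) at $(x,t_1)$ for almost every $x$.

Consider the Radon measures $\mu_\tau(E):=\mu(E\times(t_1-\tau,t_1))$ on $\Omega$. For almost every $x$, $\limsup_{r\to0}M(r)$ is at most $|B_1|$ times the Lebesgue density of $\mu_\tau$ at $x$. On every ball $B\Subset\Omega$ this density has integral at most $\mu_\tau(B)$, which tends to $0$ with $\tau$. Hence $M(r)\to0$ for almost every $x$.

By (b), $v$ has a version that is continuous on $(t_0,T]$ with values in the distributions. By \eqref{cacc2} and $F(s)\ge|s|-1$, it is locally bounded in $L_\infty(L_1)$. So $v(t_1)$ is a signed Radon measure. Let $\varphi_r$ be a standard radial mollifier supported in $B_{3r/4}$. Jensen's inequality and \eqref{cacc1} give, for almost every $t\in(t_1-(3r/4)^4,t_1)$,
\[
\exp\big((\varphi_r*v(t))(x)\big)\le(\varphi_r*w(t))(x)\le C\bar w(r).
\]
By continuity, the left-hand side is bounded by $C\bar w(r)$ also for $t=t_1$. For almost every $x$, $(\varphi_r*v(t_1))(x)$ has a finite limit as $r\to0$. At such points $\liminf_{r\to0}\bar w(r)>0$. Thus (B) holds for almost every $x$.\qed

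\begin{proof}[Proof of Corollary \ref{cor}]
The mean of $v$ is conserved, and we may take it to be zero. By \eqref{global} and the Poincar\'e inequality on $\TT^d$, $\int_{Q_1(x,t)}(v^2+|\nabla v|^2)\to0$ as $t\to\infty$, uniformly in $x$. By \eqref{global} and \eqref{RH}, $w$ is bounded in $L_{1+4/d}(Q_1(x,t))$ for large $t$. Since $F(v)\le Cv^2+w\one_{\{v>1\}}$, it follows that $\int_{Q_1(x,t)}F(v)\to0$ as well. Theorem \ref{thm:main} (i) gives smoothness for large $t$.

The projection of $S$ to the time axis is relatively closed in $(0,\infty)$, because $\TT^d$ is compact. A set of biparabolic diameter $r$ projects into an interval of length $r^4$. For $d=2$ we have $\cP^4(S)=0$, so the projection is Lebesgue null.
\end{proof}

\section{Appendices}
\subsection{Proof of Theorem \ref{thm:Cauchy}}\label{app:weak}
The implicit time discretisation and the use of $\int e^v$ follow \cite{SW,W}. We give the whole argument, since we need \eqref{LEI} and all $d\ge2$. Spatial integrals are over $\TT^d$, and we may assume that $\int v_0=0$.

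\emph{Step 1. Estimates for one time step.} Let $\tau>0$, and let $f,v$ be smooth functions of mean zero with
\begin{equation}\label{step}
v+\tau\Delta V=f,\qquad V:=\Delta v+|\nabla v|^2=H/q .
\end{equation}
By convexity,
\begin{equation}\label{convex}
w-e^f\le w(v-f)=-\tau w\Delta V,\qquad\text{and so}\qquad\int w+\tau\int H^2\le\int e^f .
\end{equation}
Write $\|v\|_{-1}^2:=\int v(-\Delta)^{-1}v$. Testing \eqref{step} with $(-\Delta)^{-1}v$ gives
\[
\tfrac12\|v\|_{-1}^2+\tau\int(1-v)|\nabla v|^2\le\tfrac12\|f\|_{-1}^2 .
\]
By the Poincar\'e inequality and \eqref{coerc},
\[
\int v_+|\nabla v|^2\le4\int|\nabla q|^2\le C\int\cE\le C\int H^2 .
\]
Hence, for a large $C_1=C_1(d)$, the functional $\mathcal L(v):=\frac12\|v\|_{-1}^2+C_1\int e^v$ satisfies
\begin{equation}\label{lyap}
\mathcal L(v)+\tau\int\left((1+|v|)|\nabla v|^2+\cE\right)\le\mathcal L(f).
\end{equation}

\emph{Step 2. Solvability of \eqref{step}.} Here constants may depend on $f$ and $\tau$. For $s\in[0,1]$ and a continuous $g$ of mean zero, put $U:=s\tau^{-1}(-\Delta)^{-1}(g-f)\in C^1(\TT^d)$. The operator $-\Delta+U$ has a unique positive ground state $e^v$ with $\int v=0$. If $-k$ is its eigenvalue, then
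\[
\Delta v+|\nabla v|^2=k+U .
\]
By the Harnack and Schauder estimates and uniqueness, the map $(s,g)\mapsto v$ is continuous and compact for the uniform norm. It vanishes for $s=0$. A fixed point with $s>0$ is smooth, and solves \eqref{step} with $\tau/s\geq\tau$ in place of $\tau$.

For such a fixed point, \eqref{lyap} bounds $\int e^v$ and $k=\int|\nabla v|^2$ uniformly in $s$. On functions of mean zero, $(-\Delta)^{-1}$ is convolution with a kernel $\Gamma\in L_{d/(d-1)}$, which we may take nonnegative by adding a constant. So $U\le C(1+\Gamma*v_+)\le C$. Then $-\Delta v\ge-k-U\ge-C$, whence $v=\Gamma*(-\Delta v)\ge-C$, and in turn $U\ge-C$. The Harnack inequality for $\Delta e^v=(k+U)e^v$ now bounds $\|v\|_\infty$. The Leray--Schauder theorem gives a fixed point for $s=1$.

\emph{Step 3. Passage to the limit.} Let $v^0$ be the mollification of $v_0$ at scale $\tau$, and let $v^n$ solve \eqref{step} with $f=v^{n-1}$. Put $v_\tau:=v^n$ for $t\in((n-1)\tau,n\tau]$. By \eqref{convex}, \eqref{lyap} and Jensen's inequality,
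\begin{equation}\label{apriori}
\sup_t\int w_\tau\le\int e^{v_0},\qquad\sup_t\|v_\tau\|_{-1}^2+\int_0^\infty\!\!\int\left((1+|v_\tau|)|\nabla v_\tau|^2+\cE_\tau\right)\le C\mathcal L(v_0).
\end{equation}
On bounded time intervals, $v_\tau$ has uniformly bounded variation in $W_2^{-d-3}$ by \eqref{step}. By \cite[Theorem 5]{Simon}, a subsequence converges to some $v$ in $L_2$ and almost everywhere, on every such interval.

The functions $q_\tau$ are bounded in $L_\infty(L_2)\cap L_2(W_2^2)$. By \eqref{GN} and interpolation, $q_\tau\to q$ in $L_2(W^1_2)$. Along a further subsequence, $\nabla v_\tau=2\nabla q_\tau/q_\tau\to\nabla v$ almost everywhere. Splitting a measurable set $E$ according to whether $v_\tau<-L$, we get from \eqref{apriori}
\[
\int_E|\nabla v_\tau|^2\le C(v_0)\left(L^{-1}+e^{L/2}|E|^{1/2}\right)\qquad\text{for all }L>0 .
\]
So $|\nabla v_\tau|^2$ is equi-integrable, and $\nabla v_\tau\to\nabla v$ in $L_2$. This gives (b) and the initial condition. Property (a) and \eqref{global} follow from \eqref{apriori} by lower semicontinuity.

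The functions $H_\tau$ are bounded in $L_2$. Since $q_\tau H_\tau=\Delta w_\tau$ and $q>0$, their weak limit is $H$. Multiply the pointwise inequality in \eqref{convex} by a test function $\phi\ge0$ and integrate. For small $\tau$ this yields
\[
\iint H_\tau\left(H_\tau\phi+4\nabla q_\tau\cdot\nabla\phi+q_\tau\Delta\phi\right)\le\iint w_\tau\,\frac{\phi(t+\tau)-\phi(t)}\tau .
\]
The term $\iint H_\tau^2\phi$ is weakly lower semicontinuous and the others converge, which proves \eqref{LEI}.

\emph{Step 4. Weak--strong uniqueness.} We use the relative entropy method. Let $\bar v$ be a smooth solution on $\TT^d\times[0,T]$ with datum $v_0$, and apply Lemma \ref{lem:tilt} to $u:=v-\bar v$. Let $q$ and $H$ be formed from $u$. Integrate \eqref{went} in space, and use $\int u=0$ and Lemma \ref{lem:coerc}. In the sense of distributions,
\[
\frac d{dt}\int F(u)\le-\frac12\int H^2+C(\bar v)\int|\nabla q|^2\le C(\bar v)\int(q-1)^2\le C(\bar v)\int F(u).
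\]
By \eqref{global} and the initial condition, for almost every $t$,
\[
\int e^{\bar v}F(u)=\int\left(e^v-e^{\bar v}-e^{\bar v}(v-\bar v)\right)\le\int\left(e^{v_0}-e^{\bar v}-e^{\bar v}(v-\bar v)\right),
\]
and the right-hand side tends to $0$ as $t\to0$. Gronwall's lemma gives $u=0$.\qed

\subsection{Proof of Lemma \ref{lem:linear}}\label{app:linear}
After mollification we may assume that $u$ is smooth. Let $0\le\zeta\le1$ be a cut-off vanishing near the parabolic boundary. Multiply \eqref{linear} by $u\zeta^4$, integrate by parts, and estimate $\iint\zeta^2|\nabla u|^2$ as in \eqref{interp}. This gives
\[
\iint\left(\zeta^4|\nabla^2u|^2+\zeta^2|\nabla u|^2\right)\le C_\zeta\int_{\supp\zeta}u^2 .
\]
The spatial derivatives of $u$ solve \eqref{linear} too. Repeating the estimate on shrinking cylinders bounds each of them in $L_2(Q_{1/2})$. The equation then bounds the time derivatives, and the Sobolev embedding concludes the proof.\qed

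\begin{thebibliography}{99}
\bibitem{BR09} D. Bl\"omker, M. Romito, Regularity and blow up in a surface growth model, \emph{Dyn. Partial Differ. Equ.} 6 (2009).
\bibitem{BR12} D. Bl\"omker, M. Romito, Local existence and uniqueness in the largest critical space for a surface growth model, \emph{NoDEA} 19 (2012).
\bibitem{BOS} J. Burczak, W. S. O\.za\'nski, G. Seregin, On regularity properties of a surface growth model, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021).
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{Camp} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{CLW} Y. Cheng, Z. Li, X. Wei, Regularity criteria for the surface growth model with a forcing term, arXiv:2603.12714.
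\bibitem{DGG} R. Dal Passo, H. Garcke, G. Gr\"un, On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{DPP} J. Droniou, A. Porretta, A. Prignet, Parabolic capacity and soft measures for nonlinear equations, \emph{Potential Anal.} 19 (2003).
\bibitem{JM} A. J\"ungel, D. Matthes, The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J. Math. Anal.} 39 (2008).
\bibitem{LS} O. A. Ladyzhenskaya, G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 1 (1999).
\bibitem{Lee} W.-S. Lee, Stability of a paraboloidal steady solution for the 2D surface growth model, arXiv:2611.29076.
\bibitem{Lin} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998).
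\bibitem{M} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{O} W. S. O\.za\'nski, A sufficient integral condition for local regularity of solutions to the surface growth model, arXiv:1803.08913.
\bibitem{OR} W. S. O\.za\'nski, J. C. Robinson, Partial regularity for a surface growth model, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{RLH} M. Raible, S. J. Linz, P. H\"anggi, Amorphous thin film growth: minimal deposition equation, \emph{Phys. Rev. E} 62 (2000).
\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987).
\bibitem{Sol} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Trudy Mat. Inst. Steklov.} 83 (1965).
\bibitem{SW} O. Stein, M. Winkler, Amorphous molecular beam epitaxy: global solutions and absorbing sets, \emph{European J. Appl. Math.} 16 (2005).
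\bibitem{WHWZ} Y. Wang, Y. Huang, G. Wu, D. Zhou, Partial regularity of suitable weak solutions of the model arising in amorphous molecular beam epitaxy, arXiv:2204.13823.
\bibitem{W} M. Winkler, Global solutions in higher dimensions to a fourth-order parabolic equation modeling epitaxial thin-film growth, \emph{Z. Angew. Math. Phys.} 62 (2011).
\end{thebibliography}
\end{document}
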